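\documentclass[leqno,a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathsf H}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\essinf}{ess\,inf}

\begin{document}
\title{Normalized multibump standing waves for the periodic NLS without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $-\Delta u+V(x)u-|u|^{p-2}u=\lambda u$ in $\R^N$ with prescribed $L^2$-norm,
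where $V$ is any bounded nonconstant periodic potential and $p$ is Sobolev-subcritical.
In the mass-supercritical regime we obtain infinitely many geometrically distinct positive
solutions for every mass. In the mass-critical and mass-subcritical regimes we obtain them
for every large mass. The solutions are of multibump type and orbitally unstable.
No nondegeneracy or isolatedness is assumed. These are replaced by the \L ojasiewicz
inequality, the attraction between positive bumps, and a dimension count in homology.
\end{abstract}

\section{Introduction}

Given $N\ge1$ and a mass $\alpha>0$, we look for pairs $(u,\lambda)$ with
\begin{equation*}\tag*{$(P_\alpha)$}
 -\Delta u+V(x)u-|u|^{p-2}u=\lambda u,\qquad u\in H^1(\R^N),\qquad |u|_2^2=\alpha .
\end{equation*}
Equivalently, $u$ is a critical point, with Lagrange multiplier $\lambda$, of
\[
 \Phi(u)=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)-\frac1p\int_{\R^N}|u|^p
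 \qquad\text{on}\qquad \Sigma_\alpha=\{u\in H^1(\R^N): |u|_2^2=\alpha\}.
\]
The potential will be periodic. Two solutions are \emph{geometrically distinct} if they
are not $\Z^N$-translates of each other.

For a general periodic potential the known results concern the existence of one solution.
If $p<2+4/N$ it is found by minimization \cite{AJ,HIJ}. If $p>2+4/N$, He, Ikoma and Ji
\cite{HIJ} recently found a positive solution for continuous $V$ and small $\alpha$.

When $\lambda$ is fixed and the mass is free, infinitely many solutions come from gluing
distant translates of one solution \cite{Se,CR,Ac}. Ackermann and Weth
\cite[Theorem~1.2]{AW} carried this over to $(P_\alpha)$. They glue $n$ translates of a
solution $\bar u$ of $(P_{\alpha/n})$, provided that $\bar u$ is \emph{fully nondegenerate}:
the linearization $A$ of the equation at $\bar u$ is invertible and
$\int\bar uA^{-1}\bar u\ne0$. They verify this for a singularly perturbed equation, with
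$p\neq2+4/N$ and a $C^2$ potential that has a nondegenerate critical point. Full
nondegeneracy is also assumed in the extension \cite{Liu} to the Choquard equation.
Other concentrating normalized solutions \cite{PPVV,ZZ} require hypotheses on the critical
points of $V$. On bounded domains, infinitely many sign-changing solutions are now known to
exist for every mass \cite{WC}.

Nondegeneracy is a real restriction. If $N\ge2$ and $V$ does not depend on $x_N$, then
$\partial_Nu$ lies in the kernel of the linearization at every solution $u$. For the free
equation one can argue by alternative, because non-isolated solutions are already infinite
in number. This fails under the constraint: infinitely many solutions of mass $\alpha/n$
do not by themselves give a solution of mass $\alpha$.

We remove the nondegeneracy hypothesis and assume only the following, where
$2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise.
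\begin{enumerate}[label=(H\arabic*)]
\item $V\in L^\infty(\R^N)$ is $\Z^N$-periodic and not almost everywhere constant.
\item $2<p<2^*$.
\end{enumerate}
Let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$, and put
$M=|U|_2^2$. For a tuple $\xi$ of points in $\R^N$ put $d(\xi)=\min_{i\ne j}|\xi_i-\xi_j|$.

\begin{theorem}[Multibump solutions]\label{main}
Assume \textup{(H1)} and \textup{(H2)}. There is a nonempty interval $B\subset(0,\infty)$
of the form
\[
 B=(\beta_*,\infty)\ \text{ if }p<2+\tfrac4N,\qquad
 B=(\beta_*,M)\ \text{ if }p=2+\tfrac4N,\qquad
 B=(0,\beta_*)\ \text{ if }p>2+\tfrac4N
\]
with the following property. If $n\ge2$ and $\alpha/n\in B$, then there are positive
solutions $(u_k,\lambda_k)$ of $(P_\alpha)$, positive solutions $\bar u_1,\dots,\bar u_n$ of
$(P_{\alpha/n})$ with a common multiplier $\bar\lambda<\essinf V$, and $m_k\in(\Z^N)^n$
such that
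\[
 d(m_k)\to\infty,\qquad
 \Bigl\|u_k-\sum_{i=1}^n\bar u_i(\cdot-m_{k,i})\Bigr\|_{H^1}\to0,\qquad
 \lambda_k\to\bar\lambda\qquad\text{as }k\to\infty .
\]
The energies $\Phi(u_k)$ are strictly increasing in $k$.
\end{theorem}

Since $B$ does not depend on $n$, we obtain the following multiplicity result.

\begin{corollary}\label{cor}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p>2+4/N$, then $(P_\alpha)$ has infinitely many geometrically distinct positive
solutions for every $\alpha>0$.
\item If $p\le2+4/N$, the same holds for all sufficiently large $\alpha$.
\item If $p=2+4/N$ and $\alpha$ is small, then $(P_\alpha)$ has no positive solution.
\end{enumerate}
\end{corollary}

Constant potentials must be excluded from Theorem~\ref{main}, because their positive
solutions are rescaled translates of $U$ \cite{GNN,Kw}. The theorem thus covers every
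bounded periodic potential for which it can hold.

We next describe the stability of these solutions under the Schr\"odinger flow, with
orbital stability defined as in \cite{AW}.

\begin{corollary}\label{unstable}
For large $k$, the solution $u_k$ in Theorem~\ref{main} has Morse index at least $n-1$ with
respect to $\Phi|_{\Sigma_\alpha}$, and its standing wave is orbitally unstable.
\end{corollary}

Our results have two limitations. We do not know whether Corollary~\ref{cor}(b) extends to
all masses when $p<2+4/N$. Moreover, the theorem of \cite{AW} allows general nonlinearities
and, where it applies, gives a locally unique solution for every sufficiently sparse
configuration of bumps. We treat powers and do not prescribe the configuration.

The proof starts from a Lyapunov--Schmidt reduction in the tradition of \cite{FW}, with the
positions of the bumps and the multiplier as variables. The reduced function of a group of
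bumps is real analytic near its critical points, and distant groups attract each other.
Together these facts prevent a gradient trajectory from escaping to infinity. The mechanism
is akin to the convergence of positive solutions of parabolic equations in \cite{BJP}.
If there were no multibump solutions, the flow would therefore bring bumps together. We show
that a certain $\Z^N$-covering of a compact analytic set would then have finite dimensional
homology, and that the dimension of this set is too small for that.

Section~\ref{s:pre} collects the tools. Section~\ref{s:red} contains the reduction, and
Section~\ref{s:glue} the proof of Theorem~\ref{main}. The corollaries are proved in
Section~\ref{s:cor}, and the Appendix supplies a resolvent estimate.

\subsection{Notation}
We assume (H1) and (H2) throughout. After shifting $\lambda$ we have $\essinf V=0$. We write
$L=-\Delta+V$, $\mu=-\lambda$, $\T=\R^N/\Z^N$, $\square=[0,1)^N$,
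$\langle x\rangle=(1+|x|^2)^{1/2}$ and $u_+=\max\{u,0\}$. The $L^q$-norm is $|\cdot|_q$, and
integrals are over $\R^N$ unless stated otherwise. Homology $\sH_*$ and compactly supported
cohomology $\sH_c^*$ have coefficients in $\mathbb F_2$.

\section{Some preliminary results}\label{s:pre}

We use two facts from real analytic geometry.
\begin{enumerate}[label=(F\arabic*)]
\item If $g$ is real analytic near $y^*$, then $|g-g(y^*)|^\theta\le C|\nabla g|$ near $y^*$
for some $\theta\in(0,1)$. Consequently, if $g\ge0$ is analytic near a compact sublevel set
$\{g\le\delta_0\}$, $\delta_0>0$, then $\{g<\delta\}$ deformation retracts onto $\{g=0\}$
for small $\delta>0$ \cite{Lo1}.
\item A nonempty compact real analytic set $K$ of dimension $D$ is a finite polyhedron
\cite{Lo2}. It has a fundamental class modulo $2$, so $\sH_D(K)\ne0$ \cite{BH}.
\end{enumerate}
The next lemma is a standard use of the exact sequence of an infinite cyclic covering,
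cf.\ \cite{Mi}.

\begin{lemma}\label{cover}
Let $\Z^N$ act freely and simplicially on a $D$-dimensional complex $Y$, with compact
quotient. If $\sH_*(Y)$ or $\sH^*_c(Y)$ is finite dimensional, then $\sH_j(Y)=0$ for
$j>D-N$.
\end{lemma}

\begin{proof}
The chain complex $C$ of $Y$ is a finite complex of finitely generated free modules over
$A=\mathbb F_2[t_1^{\pm1},\dots,t_N^{\pm1}]$, and $\operatorname{Hom}_A(C,A)$ computes
$\sH_c^*(Y)$. A finitely generated $A$-module is finite dimensional if and only if its
localizations at all nonmaximal primes vanish. A bounded complex of finitely generated free
modules is exact if and only if its dual is. Hence $\sH_*(Y)$ is finite in both cases, and
there is $q\geq1$ such that all $t_l^q$ act trivially on it.

Let $j$ be maximal with $\sH_j(C)\ne0$. The exact sequence
$0\to C\xrightarrow{t_1^q-1}C\to C/(t_1^q-1)C\to0$ shows that the top homology of the
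quotient lies in degree $j+1$ and is isomorphic to $\sH_j(C)$ as an $A$-module. Repeating
this with $t_2,\dots,t_N$ gives a quotient complex of $C$ with nonzero homology in degree
$j+N$. Thus $j+N\le D$.
\end{proof}

We also need the exact decay of the resolvent of $L$. For real $\mu$ this is due to Murata
and Tsuchida \cite{MT}. Since we need complex $\mu$, we give a proof in the Appendix.

\begin{lemma}\label{green}
There are norms $\rho_\mu$ on $\R^N$, $\mu>0$, with the following properties. Fix $\mu_*>0$
and $t>1$, and write $\rho_*=\rho_{\mu_*}$. Then $\rho_\mu(x)$ extends holomorphically to
$\mu$ in a complex disc about $\mu_*$, independent of $x$, and $\rho_\mu-\rho_*$ has
Lipschitz constant at most $C|\mu-\mu_*|$. With
\[
 g_\mu(x)=\langle x\rangle^{-(N-1)/2}e^{-\rho_\mu(x)}
\]
the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_\mu\psi=g_\mu^{-1}(L+\mu)^{-1}(e^{-t\rho_*}\psi)$ defines a holomorphic family of
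bounded operators on $L^\infty$, for $\mu$ in this disc.
\item $(L+\mu_*)^{-1}1_\square\ge c\,g_{\mu_*}$ for large $|x|$, with $c>0$.
\item Let $\phi\in H^1$ solve $(L+\mu_*-q)\phi=h$, where $q\in L^\infty$ is real and tends to
$0$ at infinity, and $|h|\le Ce^{-\rho_*}$. Then $|\phi|\le C_se^{-s\rho_*}$ for every
$s\in(0,1)$.
\end{enumerate}
\end{lemma}

\section{Reduction to finite dimensions}\label{s:red}

Let $\beta>0$ denote the mass per bump. For
$y=(\xi_1,\dots,\xi_j,\mu)\in\R^{Nj}\times(0,\infty)$ write $d(y)=d(\xi)$, with $d=\infty$ if
$j=1$, and put
\[
 Z_i(x)=(x-\xi_i)\,e^{-\mu(x-\xi_i)\cdot(x-\xi_i)}\in\R^N .
\]
For $w=(u,a)\in H^1\times\R^{Nj}$ define
\[
 \cJ_y(w)=\frac12\int\bigl(|\nabla u|^2+(V+\mu)u^2\bigr)-\frac1p\int u_+^p
 -\sum_{i=1}^ja_i\cdot\int uZ_i-\frac{j\beta\mu}2 .
\]
Primes denote derivatives in $w$, and $\partial$ denotes the derivative in one coordinate of
$y$. The critical points of $\cJ_y$ do not depend on $\beta$. They solve
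\begin{equation}\label{proj}
 (L+\mu)u=u_+^{p-1}+\sum_ia_i\cdot Z_i,\qquad \int uZ_i=0\quad(i=1,\dots,j).
\end{equation}
We shall construct critical points $w_y=(u_y,a_y)$ and study the reduced function
\[
 G(y)=\cJ_y(w_y).
\]
The constructions commute with simultaneous $\Z^N$-translations of all $\xi_i$.
We begin with one bump.

\begin{lemma}\label{one}
There are $\mu_0>0$ and a $C^1$ family $w_y$ of critical points of $\cJ_y$,
$y\in\R^N\times[\mu_0,\infty)$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cJ_y''(w_y)$ and the matrix $\int u_y\nabla_{\xi_1}Z_1$ are invertible.
\item $G(\cdot,\mu)$ is nonconstant for every $\mu\ge\mu_0$.
\item There is an interval $B$ of the form stated in Theorem~\ref{main} such that for each
$\beta\in B$ the following holds with some $I=[\mu_0,\mu_1]$. Let $K$ be the set where
$G|_{\T\times I}$ attains its minimum if $p\le2+4/N$, and its maximum if $p>2+4/N$. Then $K$
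does not meet $\T\times\partial I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z(x)=xe^{-|x|^2}$. The substitution $u(x)=\mu^{1/(p-2)}v(\sqrt\mu(x-\xi))$ turns
\eqref{proj} into
\begin{equation}\label{scaled}
 -\Delta v+(1+q)v=v_+^{p-1}+b\cdot Z,\qquad\int vZ=0,
\end{equation}
where $q=\mu^{-1}V(\xi+\cdot/\sqrt\mu)$ and $b$ is a multiple of $a$. For $q=0$ this is
solved by $(U,0)$. The kernel of $-\Delta+1-(p-1)U^{p-2}$ is spanned by the $\partial_lU$
\cite{Kw,NT}, and $\int Z\otimes\nabla U$ is a nonzero multiple of the identity. So the
linearization of \eqref{scaled} at $(U,0)$ is invertible. For small $q\in L^\infty$ we obtain
a locally unique solution $(v_q,b_q)$, which is $C^1$ in $q$ and has invertible
linearization. This defines $w_y$ for large $\mu$ and proves (a). The implicit function
theorem for \eqref{proj} and local uniqueness show that $w_y$ is $C^1$ in $y$.

Let $e(q)=\frac12\int(|\nabla v_q|^2+(1+q)v_q^2)-\frac1p\int(v_q)_+^p$. Then $e(0)>0$ and
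$e'(q)h=\frac12\int hv_q^2$. With $\gamma=\frac p{p-2}-\frac N2>0$ we get
\begin{equation}\label{expand}
 G(\xi,\mu)=e(0)\mu^\gamma-\frac{\beta\mu}2+\frac{\mu^{\gamma-1}}2\,\Theta(\xi,\mu),\qquad
 \Theta=\int_0^1\!\!\int V\Bigl(\xi+\frac x{\sqrt\mu}\Bigr)v_{tq}^2\,dx\,dt .
\end{equation}
The function $\Theta$ is bounded. It is positive because $V\ge0$, $V\not\equiv0$ and
$v_0=U>0$. Since $\|v_{tq}-U\|_{H^1}\le C/\mu$, we have $\Theta(\xi,\mu)\to MV(\xi)$ as
$\mu\to\infty$ at every Lebesgue point of $V$. Comparing two Lebesgue points with different
values gives (b), after enlarging $\mu_0$.

If $p<2+4/N$, then $\gamma>1$ and $G\to\infty$ as $\mu\to\infty$. For large $\beta$ we have
$G(0,\mu_0+1)<\min G(\cdot,\mu_0)$.

If $p>2+4/N$, then $\gamma<1$ and $G\to-\infty$. For $\beta=0$ the right side of
\eqref{expand} is unbounded above, so $\sup G>\max G(\cdot,\mu_0)$ for small $\beta>0$.

If $p=2+4/N$, then $\gamma=1$, and $e(0)=M/2$ by the Pohozaev identity. Thus
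$2G=(M-\beta)\mu+\Theta$, which tends to $\infty$ if $\beta<M$. As $\essinf V=0$, we have
$\inf\Theta=0<\min\Theta(\cdot,\mu_0)$. Hence $\inf G<\min G(\cdot,\mu_0)$ for $\beta<M$
close to $M$.

In each case (c) follows by taking $\mu_1$ large.
\end{proof}

From now on $\beta\in B$, $I$, $K$ and $n\ge2$ are fixed, and constants may depend on them.
For $y\in\R^{Nj}\times I$ put $w^0_y=\bigl(\sum_iu_{(\xi_i,\mu)},(a_{(\xi_i,\mu)})_i\bigr)$.

\begin{lemma}\label{many}
There are $R_0,\varrho>0$ such that for $2\le j\le n$ and $y\in\R^{Nj}\times I$ with
$d(y)>R_0$, the functional $\cJ_y$ has exactly one critical point $w_y$ with
$\|w_y-w_y^0\|\le\varrho$. It is $C^1$ in $y$, the Hessian $\cJ_y''(w_y)$ is invertible, and
\begin{equation}\label{apriori}
 \|w-w_y\|\le C\|\cJ'_y(w)\|\qquad\text{if }\|w-w^0_y\|\le\varrho .
\end{equation}
Moreover $\|w_y-w_y^0\|<\varrho/n$, and $\|w_y-w_y^0\|\to0$ as $d(y)\to\infty$.
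\end{lemma}

\begin{proof}
The single bumps with $\mu\in I$ form a compact set modulo $\Z^N$. Hence
$\cJ'_y(w^0_y)\to0$ as $d(y)\to\infty$. We claim that the symmetric operator
$\cJ_y''(w_y^0)$ has a uniformly bounded inverse for large $d(y)$. Otherwise there are $y_k$
with $d(y_k)\to\infty$ and unit vectors $(\phi_k,b_k)$ whose images tend to $0$. Translate by
a lattice point nearest to $\xi_{k,i}$ and take weak limits along a subsequence. The limit
of $(\phi_k,b_{k,i})$ lies in the kernel of the Hessian at a single bump, so it vanishes.
As this holds for every $i$, we get $b_k\to0$ and
$\int|\sum_iu_{(\xi_{k,i},\mu_k)}|^{p-2}\phi_k^2\to0$. Testing with $(\phi_k,0)$ gives
$\phi_k\to0$ in $H^1$, a contradiction.

Since $\cJ_y''$ is uniformly continuous on bounded sets, uniformly in $y$, the assertions
follow from the contraction principle and the implicit function theorem.
\end{proof}

We have $\partial G(y)=(\partial\cJ_y)(w_y)$. Thus $G\in C^2$, and
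\begin{equation}\label{grad}
 \nabla_{\xi_i}G=-a_{y,i}\cdot\int u_y\nabla_{\xi_i}Z_i,\qquad
 \partial_\mu G=\frac{|u_y|_2^2-j\beta}2-\sum_ia_{y,i}\cdot\int u_y\partial_\mu Z_i .
\end{equation}
By Lemma~\ref{one}(a) we may enlarge $R_0$ so that $u_y\ne0$ and
\begin{equation}\label{abound}
 |a_y|\le C|\nabla_\xi G(y)| .
\end{equation}
If $a_y=0$, then $u_y>0$ by the maximum principle. So at a critical point $y$ of $G$, the
pair $(u_y,-\mu)$ is a positive solution of $(P_{j\beta})$, and $G(y)=\Phi(u_y)$.

The functional $\cJ_y$ is not analytic on $H^1$. We recover analyticity by dividing out the
exact decay of $u_y$.

\begin{lemma}\label{analytic}
Let $1\le j\le n$, and let $y^*\in\R^{Nj}\times\operatorname{int}I$ satisfy $d(y^*)>R_0$ and
$a_{y^*}=0$. In a neighbourhood of $y^*$ the function $G$ is real analytic, and
\begin{equation}\label{decay}
 C^{-1}g_\mu\le u_y\le Cg_\mu,\qquad|\partial u_y|\le C\langle x\rangle g_\mu .
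\end{equation}
\end{lemma}

\begin{proof}
A star marks quantities at $y^*$. Fix $t\in(1,p-1)$. The positive solution $u_*$ is
continuous and tends to $0$ at infinity. Lemma~\ref{green}(c) gives
$u_*^{p-1}\le Ce^{-t\rho_*}$. Parts (a) and (b) then show that $\psi_*=u_*/g_*$ lies between
two positive constants. For $u=g_\mu\psi$ with $\psi>0$, system \eqref{proj} reads
\begin{equation}\label{hol}
 \psi-T_\mu\Bigl[e^{t\rho_*}\Bigl(g_\mu^{p-1}\psi^{p-1}+\sum_ia_i\cdot Z_i\Bigr)\Bigr]=0,
 \qquad\int g_\mu\psi Z_i=0 .
\end{equation}
We define powers of $g_\mu$ through $e^{-s\rho_\mu}$, and powers of $\psi$ by the principal
branch. As $\inf\psi_*>0$ and $t<p-1$, the left sides are holomorphic in $(\psi,a,y)$ near
$(\psi_*,0,y^*)$, with $\psi$ in complex $L^\infty$.

We show that their derivative in $(\psi,a)$ at this point is bijective. Put
$q=(p-1)u_*^{p-2}$. The derivative maps $(f+\phi/g_*,b)$ to
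$(f,e)\in L^\infty\times\C^{Nj}$ exactly if $\phi\in H^1$ and
\[
 (L+\mu_*-q)\phi-\sum_ib_i\cdot Z_i=qg_*f,\qquad\int\phi Z_i=e_i-\int g_*fZ_i .
\]
This system has a unique solution in $H^1\times\C^{Nj}$, because $\cJ''_{y^*}(w_{y^*})$ is
invertible. Lemma~\ref{green}(c) gives $|q\phi|\le Ce^{-t\rho_*}$, and then (a) gives
$\phi/g_*\in L^\infty$. This proves bijectivity.

Hence \eqref{hol} has a holomorphic solution $(\psi(y),a(y))$ near $y^*$, which is real for
real $y$. The critical points $(g_\mu\psi(y),a(y))$ of $\cJ_y$ depend continuously on $y$ in
$H^1\times\R^{Nj}$, so they equal $w_y$ by local uniqueness. This gives \eqref{decay}, since
$|\partial_\mu\rho_\mu(x)|\le C|x|$. Finally, \eqref{proj} yields
$G(y)=(\frac12-\frac1p)\int g_\mu^p\psi(y)^p-j\beta\mu/2$, which is holomorphic.
\end{proof}

We now compare a configuration with its distant parts. For a partition $\pi$ of
$\{1,\dots,n\}$ and a block $S\in\pi$ put $y_S=((\xi_i)_{i\in S},\mu)$. Define
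\[
 G_\pi(y)=\sum_{S\in\pi}G(y_S),\qquad W_\pi=G_\pi-G .
\]
Consider sequences $(y_k)$ with $d(y_k)\ge R_0+1$ and with $\mu_k$ in a compact subset of
$\operatorname{int}I$. Such a sequence \emph{splits along $\pi$} if $|\xi_{k,i}-\xi_{k,j}|$
is bounded when $i,j$ lie in the same block and tends to infinity otherwise. Some
subsequence always splits along some partition.

\begin{lemma}[Attraction]\label{attract}
Let $(y_k)$ split along a partition $\pi$ with at least two blocks. Then $W_\pi(y_k)\to0$
and $\nabla W_\pi(y_k)\to0$. If also $\nabla G(y_k)\to0$, then
\[
 W_\pi(y_k)=e^{-(1+o(1))r_k},\qquad|\nabla W_\pi(y_k)|\le e^{-(1+o(1))r_k},
\]
where $r_k$ is the minimum of $\rho_{\mu_k}(\xi_{k,i}-\xi_{k,j})$ over $i,j$ in different
blocks.
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence, and we drop the index $k$. We may assume that each
$y_S$ converges after translation by $-m_S$, for suitable $m_S\in\Z^N$. Put $u_S=u_{y_S}$
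and $v=\sum_Su_S$. Let $a$ collect the vectors $a_{y_S}$, and put $w^\pi=(v,a)$. Then
$\|w^\pi-w_y^0\|\le\varrho$, and
\[
 \cR:=\cJ'_y(w^\pi)=-\Bigl(F,\Bigl(\sum_{S\not\ni i}\int u_SZ_i\Bigr)_i\Bigr),\qquad
 F=v_+^{p-1}-\sum_S(u_S)_+^{p-1}.
\]
The functions $u_S(\cdot+m_S)$ converge in $H^1$ and the $m_S$ move apart, so $\cR\to0$.
By \eqref{apriori}, $w_y-w^\pi\to0$. With \eqref{grad} this proves the first assertion.

Now let $\nabla G\to0$. Then $a\to0$ by \eqref{abound}, and Lemma~\ref{analytic} applies at
the limit of each block. Thus $u_S$ is comparable to $g_\mu(\cdot-m_S)$. For $i\in S$ and
every small $\eps>0$ it follows that
\begin{equation}\label{point}
 |\partial u_S|\le C_\eps u_S^{1-\eps},\qquad|Z_i|+|\partial Z_i|\le Cu_S^{p-1}.
\end{equation}
Write $O^*(t)$ for a quantity of modulus at most $e^{-(t-o(1))r}$. Let
$v_1(x)\ge v_2(x)$ be the two largest of the numbers $u_S(x)$. The triangle inequality for
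$\rho_\mu$ gives $v_1v_2\le Ce^{-r}$. Since $\int v_1^\eps$ is bounded for each $\eps>0$,
\begin{equation}\label{overlap}
 \int(v_1v_2)^t=O^*(t)\qquad\text{for }t>0 .
\end{equation}
Put $s=\min\{1,(p-1)/2\}>1/2$. Using $v_1\le v\le nv_1$ and
$\partial F=(p-1)\sum_S(v^{p-2}-u_S^{p-2})\partial u_S$, we find
\begin{equation}\label{F}
 |F|\le Cv_1^{p-2}v_2\le C(v_1v_2)^s,\qquad
 |\partial F|\le C_\eps v_1^{p-2}v_2^{1-\eps}\le C_\eps(v_1v_2)^{(1-\eps)s}.
\end{equation}
So $\|\cR\|$, $\|\partial\cR\|$ and $\|w_y-w^\pi\|$ are all $O^*(s)$.

\emph{The value of $W_\pi$.} As $w_y$ is critical, $G(y)=\cJ_y(w^\pi)+O^*(2s)$. Expanding
$v^p$ about $v_1$ gives
\[
 \Bigl|v^p-\sum_Su_S^p-p\sum_{S\ne S'}u_S^{p-1}u_{S'}\Bigr|
 \le C(v_1^{p-2}v_2^2+v_1v_2^{p-1})\le C(v_1v_2)^{\min\{2,p/2\}},
\]
where the sum runs over ordered pairs. We insert this in $\cJ_y(w^\pi)$ and use
\eqref{proj} for each block. For some $t>1$ we obtain
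\[
 W_\pi=\frac12\sum_{S\ne S'}\int\Bigl(u_S^{p-1}+\sum_{i\in S}a_i\cdot Z_i\Bigr)u_{S'}+O^*(t).
\]
By \eqref{point} and $a\to0$, the bracket equals $(1+o(1))u_S^{p-1}$, uniformly in $x$. Each
integral is $O^*(1)$ by \eqref{overlap}. Integration over the unit ball about $m_S$ bounds
it below by $c\,g_\mu(m_S-m_{S'})$. Hence $W_\pi=e^{-(1+o(1))r}$.

\emph{The gradient of $W_\pi$.} Since $\partial\cJ_y$ is a quadratic polynomial in $w$,
\[
 \partial G=(\partial\cJ_y)(w^\pi)+(\partial\cJ_y)'(w^\pi)[w_y-w^\pi]+O^*(2s).
\]
The first term is $\partial G_\pi+O^*(1)$ by \eqref{grad}, \eqref{point} and
\eqref{overlap}. Put $\phi=u_y-v$ and
$\mathcal N=(v+\phi)_+^{p-1}-v^{p-1}-(p-1)v^{p-2}\phi$. Then
\[
 (\partial\cJ_y)'(w^\pi)=\partial\cR-\cJ_y''(w^\pi)\partial w^\pi,\qquad
 \cJ_y''(w^\pi)(w_y-w^\pi)=(\mathcal N,0)-\cR .
\]
By symmetry of the Hessian, the second term therefore equals
\[
 \partial\cR[w_y-w^\pi]+\cR[\partial w^\pi]-\int\mathcal N\,\partial v .
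\]
Here the first summand is $O^*(2s)$. Take $\eps<p-2$ in \eqref{point}. Then
$|F\,\partial v|\le Cv_1v_2$ by \eqref{F}, so the second summand is $O^*(1)$. We have
$|\mathcal N|\le Cv^{p-3}\phi^2$ if $p\le3$, and $|\mathcal N|\le C(\phi^2+|\phi|^{p-1})$ if
$p>3$. As $|\partial v|\le Cv^{1-\eps}$, the third summand is
$O(\|\phi\|_{H^1}^2)=O^*(2s)$. Thus $\partial W_\pi=O^*(1)$.
\end{proof}

\section{Gluing bumps without nondegeneracy}\label{s:glue}

This section proves Theorem~\ref{main}. On $X=\R^{Nn}\times I$ consider the
$\Z^{Nn}$-periodic function
\[
 G_0(y)=\sum_{i=1}^nG(\xi_i,\mu),
\]
and put $W=G_0-G$ on $\{d>R_0\}$. Let $c_0=\min G_0$ if $p\le2+4/N$, and $c_0=\max G_0$
otherwise. Define
\[
 \cK_j=\{(\xi_1,\dots,\xi_j,\mu)\in\T^j\times I:(\xi_i,\mu)\in K\text{ for all }i\}.
\]
Then $\cK_n=\{G_0=c_0\}/\Z^{Nn}$. The points of $K$ are critical by Lemma~\ref{one}(c). So
by Lemma~\ref{analytic} each $\cK_j$ is a nonempty compact analytic set. By (F1) and
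compactness we can fix a small $\delta>0$ and $\theta\in(0,1)$ such that
$Y=\{|G_0-c_0|\le2\delta\}$ avoids $\partial X$, $G_0$ is analytic near $Y$, and
\begin{equation}\label{loj}
 |G_0-c_0|^\theta\le C|\nabla G_0|\qquad\text{on }Y .
\end{equation}

\begin{proposition}\label{crit}
For every $R$, the function $G$ has a critical point in $Y\cap\{d\ge R\}$.
\end{proposition}

Call $y\in Y\cap\{d>R_0\}$ \emph{slow} if $|\nabla G_0(y)|\le3|\nabla W(y)|$. At slow points
the energy measures the distance between the bumps.

\begin{lemma}\label{slow}
There are $R_1>R_0+1$ and $C_1\ge1$ such that all slow points with $d(y)\ge R_1$ satisfy
\[
 |G_0(y)-c_0|<\delta,\qquad e^{-C_1d(y)}\le c_0-G(y)\le e^{-d(y)/C_1}.
\]
\end{lemma}

\begin{proof}
A sequence of slow points with $d\to\infty$ splits along the partition into singletons.
By Lemma~\ref{attract}, $\nabla W\to0$. Hence $\nabla G\to0$, and the second part of that
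lemma applies. From \eqref{loj} we get $|G_0-c_0|\le C|\nabla W|^{1/\theta}=o(W)$. Therefore
$c_0-G=(1+o(1))W=e^{-(1+o(1))r_k}$. Finally, $r_k$ is comparable to $d(y_k)$, with constants
independent of the sequence.
\end{proof}

We prove Proposition~\ref{crit} by contradiction and assume, until its proof is complete,
that
\begin{equation}\label{none}
 \nabla G\ne0\quad\text{on }Y\cap\{d\ge R\},\qquad\text{for some }R\ge R_1 .
\end{equation}
Choose a Lipschitz function $\chi$ of $d$ and $G_0$, with values in $[0,1]$, that vanishes
outside this set and equals $1$ where $d\ge R+1$ and $|G_0-c_0|\le\delta$. Let $\varphi_t$
be the flow of $-\chi\nabla G/|\nabla G|$ on $X$. It commutes with simultaneous
$\Z^N$-translations of the $\xi_i$. Put
\[
 P=\{G_0<c_0+\delta\},\qquad Q=\{G_0<c_0-\delta\}.
\]
Thus $Q=\emptyset$ if $c_0$ is the minimum, and $P=X$ if it is the maximum.

\begin{lemma}\label{flow}
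The sets $P$ and $Q$ are positively invariant. There is an increasing function $h$, with
$h(s)\ge s$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d(y)<s$, then $d(\varphi_t(y))<h(s)$ for all $t\ge0$.
\item If $A\subset P$ is compact, then $\varphi_t(A)\subset Q\cup\{d<h(R+1)\}$ for all large
$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonconstant trajectory stays in $\{\chi>0\}$. At points that are not slow,
\begin{equation}\label{fast}
 \nabla G_0\cdot\frac{\nabla G}{|\nabla G|}\ge\frac12|\nabla G_0|>0 .
\end{equation}
By Lemma~\ref{slow} this applies where $|G_0-c_0|=\delta$, which gives the invariance.

(a) By \eqref{loj} and \eqref{fast}, a piece of trajectory without slow points has length at
most $\ell=C\int_0^{2\delta}t^{-\theta}dt$. Along it $d$ changes by at most $2\ell$. So
$d\le s+2\ell$ at the first slow point, if there is one. From then on
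$c_0-G\ge e^{-C_1(s+2\ell)}$, because $G$ decreases. By Lemma~\ref{slow}, all later slow
points satisfy $d\le C_1^2(s+2\ell)$. We may take $h(s)=C_1^2(s+2\ell)+2\ell+1$.

(b) By (a) and compactness, it suffices to show that each trajectory in $P$ meets the open
set $Q\cup\{d<R+1\}$. Suppose that $y(t)$ does not. Then $\chi=1$ along it. As $G$ is bounded,
$G(y(t))$ decreases strictly to a limit $c$. The function $\eps(t)=G(y(t))-c>0$ satisfies
$\dot\eps=-|\nabla G|$. For each $k\ge2$ there is $t_k\ge k$ such that $y_k=y(t_k)$ and
$\eps_k=\eps(t_k)$ satisfy
\[
 |\nabla G(y_k)|\le\eps_k^{1-1/k};
\]
otherwise $\eps^{1/k}$ would reach $0$ in finite time. In particular $\nabla G(y_k)\to0$.

Pass to a subsequence that splits along a partition $\pi$ and whose blocks converge modulo
$\Z^N$. By \eqref{none} there are at least two blocks. Lemma~\ref{attract} gives
$0<W_k:=W_\pi(y_k)\to0$ and $|\nabla W_\pi(y_k)|\le W_k^{1-o(1)}$. So
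$\nabla G_\pi(y_k)\to0$. The function $G_\pi$ is invariant under separate lattice
translations of the blocks. By \eqref{abound} and Lemma~\ref{analytic} it is analytic near
the limit point, where its value is $c$. Now (F1) gives $\theta'<1$ with
\[
 (\eps_k+W_k)^{\theta'}=|G_\pi(y_k)-c|^{\theta'}\le C|\nabla G_\pi(y_k)|
 \le C\bigl(\eps_k^{1-1/k}+W_k^{1-o(1)}\bigr).
\]
This is impossible, since $\eps_k$ and $W_k$ are both positive and tend to $0$.
\end{proof}

We now keep track only of $z=\xi_n-\xi_1$ and take the other positions modulo $\Z^N$. That
is, we pass to the quotient
\[
 \hat X=X/\{m\in(\Z^N)^n:m_1=m_n\}\cong\T^{n-1}\times\R^N\times I,
\]
with coordinates $(\xi_1,\dots,\xi_{n-1},z,\mu)$. Let $\hat P$, $\hat Q$ and $\hat\cK$ be the
images of $P$, $Q$ and $\{G_0=c_0\}$.

\begin{lemma}\label{finite}
$\sH_*(\hat P,\hat Q)$ is finite dimensional.
\end{lemma}

\begin{proof}
The flow brings some pair of bumps together, whereas we need this for the pair $(1,n)$.
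To achieve it we string the other bumps along the segment from $\xi_1$ to $\xi_n$.

Let $\cE=\hat P\times(\R^N)^{n-2}$, with points $(\hat y,\eta_2,\dots,\eta_{n-1})$. Put
$\eta_1=0$, $\eta_n=z$, and
\[
 \cE_s=\{(\hat y,\eta)\in\cE:\hat y\in\hat Q\ \text{ or }\ d(\eta_1,\dots,\eta_n)<s\}.
\]
If $n=2$, all factors indexed by $2,\dots,n-1$ are single points.

\emph{Step 1: $\sH_*(\cE,\cE_1)\to\sH_*(\cE,\cE_s)$ is zero for some $s\geq1$.}
Define $\tau\colon\cE\to\T^{n-2}$ by $\tau_i=\xi_i-\xi_1-\eta_i$. Cover $\T^{n-2}$ by
finitely many closed cubes $F_1,\dots,F_{l_0}$, with $F_l$ contained in an open cube $O_l$
that has a fixed homeomorphic lift to $(-1,1)^{N(n-2)}$. Choose $\chi_l\in C_c(O_l,[0,1])$
equal to $1$ on $F_l$.

Suppose that $\tau(\hat y,\eta)\in O_l$, with lift $\tilde\tau$. Then $\hat y$ has a
representative $y\in P$ with
\begin{equation}\label{rep}
 \eta_i=\xi_i-\xi_1-\tilde\tau_i\qquad(1<i<n).
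\end{equation}
It is unique up to simultaneous lattice translation, and $|d(y)-d(\eta)|\le2\sqrt N$. Define
$\Psi^l_t(\hat y,\eta)$ by replacing $y$ with $\varphi_{t\chi_l(\tau)}(y)$ and recomputing
$\eta$ from \eqref{rep} with the same $\tilde\tau$. Extended by the identity, $\Psi^l$ is a
continuous deformation of $\cE$ that preserves $\tau$.

Put $\tilde h(s)=h(s+2\sqrt N)+2\sqrt N$. By Lemma~\ref{flow},
$\Psi^l_t(\cE_s)\subset\cE_{\tilde h(s)}$ for all $s$ and $t\ge0$. If $A\subset\cE$ is compact
and $t$ is large, then also $\Psi_t^l(A\cap\tau^{-1}(F_l))\subset\cE_{\tilde h(R+1)}$.
Let $s$ be the $l_0$-th iterate of $\tilde h$ at $R+1$; it does not depend on $A$. Running
$\Psi^1,\dots,\Psi^{l_0}$ in turn, each for a long time, deforms $A$ into $\cE_s$ while
$\cE_1$ stays in $\cE_s$. Applying this to supports of relative cycles proves Step 1.

\emph{Step 2.} Let $\Delta=\{0\le\sigma_2\le\dots\le\sigma_{n-1}\le1\}$ and
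$\sigma_i^*=\frac{i-1}{n-1}$. Put $Q'=\hat Q\cup\{\hat y\in\hat P:|z|<ns\}$. Consider
\[
 (\hat P,\hat Q)\times(\Delta,\partial\Delta)\longrightarrow(\cE,\cE_1)\subset(\cE,\cE_s)
 \longrightarrow(\hat P,Q')\times(\R^{n-2},\R^{n-2}\setminus\{0\}),
\]
where the first map sets $\eta_i=\sigma_iz$ and the last is
$(\hat y,\eta)\mapsto(\hat y,(\eta_i\cdot z-\sigma_i^*|z|^2)_i)$. These are maps of pairs.
Indeed, two of the $\eta_i$ coincide if $\sigma\in\partial\Delta$. And if
$\eta_i\cdot z=\sigma_i^*|z|^2$ for all $i$, then $d(\eta)\ge|z|/(n-1)$.

The composition is $(\hat y,\sigma)\mapsto(\hat y,|z|^2(\sigma-\sigma^*))$. Deforming the
factor $|z|^2$ linearly to $1$ is a homotopy of maps of pairs, since $z=0$ implies
$\hat y\in Q'$. By Step 1 and the K\"unneth formula,
$\sH_*(\hat P,\hat Q)\to\sH_*(\hat P,Q')$ is zero. The exact sequence of the triple and
excision show that each class in $\sH_*(\hat P,\hat Q)$ has a representative in the compact
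subset $\{|z|\le ns\}$ of $\hat X$.

The numbers $c_0\pm\delta$ are regular values of $G_0$. So the closures of $\hat P$ and
$\hat Q$ form a locally finite polyhedral pair with the same homology. This homology is
carried by one finite subcomplex, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
If $c_0$ is the minimum, then $\sH_*(\hat P,\hat Q)\cong\sH_*(\hat\cK)$ by (F1). If $c_0$ is
the maximum, then $G_0$ has no critical value in $[c_0-2\delta,c_0)$. Together with Alexander
duality this gives
\[
 \sH_j(\hat P,\hat Q)\cong\sH_j(\hat X,\hat X\setminus\hat\cK)\cong\sH_c^{Nn+1-j}(\hat\cK).
\]
Now $\hat\cK$ is a $\Z^N$-covering of $\cK_n$. In both cases Lemmas~\ref{finite} and
\ref{cover} give
\begin{equation}\label{vanish}
 \sH_j(\hat\cK)=0\qquad\text{for }j>\dim\cK_n-N .
\end{equation}

Put $D=\dim\cK_{n-1}$. The map $\hat\cK\to\cK_{n-1}$ that forgets $z$ has the right inverse
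given by $z=0$. So $\sH_D(\hat\cK)\ne0$ by (F2), and \eqref{vanish} yields
$\dim\cK_n\ge D+N$.

On the other hand, the fibres of the projection $\cK_n\to\cK_{n-1}$ are the analytic sets
$\{\xi\in\T:(\xi,\mu)\in K\}$. By Lemma~\ref{one}(b) they are proper subsets of the connected
manifold $\T$, so they have dimension at most $N-1$. Hence $\dim\cK_n\le D+N-1$. This
contradiction refutes \eqref{none}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta=\alpha/n\in B$. Proposition~\ref{crit} gives critical points $y_k\in Y$ with
$d(y_k)\to\infty$. Then $(u_k,\lambda_k)=(u_{y_k},-\mu_k)$ is a positive solution of
$(P_\alpha)$. Critical points are slow, so Lemma~\ref{slow} shows that $\Phi(u_k)=G(y_k)$ is
less than $c_0$ and tends to $c_0$. Along a subsequence it is strictly increasing.

Let $m_{k,i}$ be a lattice point nearest to $\xi_{k,i}$. Since $G_0(y_k)\to c_0$, along a
further subsequence $(\xi_{k,i}-m_{k,i},\mu_k)\to(\bar\xi_i,\bar\mu)\in K$ for each $i$. The
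functions $\bar u_i=u_{(\bar\xi_i,\bar\mu)}$ are positive solutions of $(P_{\alpha/n})$ with
multiplier $\bar\lambda=-\bar\mu<0=\essinf V$. The asserted convergence follows from
Lemma~\ref{many}.
\end{proof}

\section{The range of masses and orbital instability}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
The set $\bigcup_{n\ge2}nB$ equals $(0,\infty)$ if $p>2+4/N$, and it always contains a
half-line. Solutions with different energies are geometrically distinct. This proves (a)
and (b).

For (c), let $\lambda_0=\inf\sigma(L)$, and let $\phi_0$ be a positive periodic solution of
$L\phi_0=\lambda_0\phi_0$. A positive solution $u$ of $(P_\alpha)$ is a supersolution of
$L-\lambda$, so $\lambda\le\lambda_0$. As in \cite{HIJ}, we apply the Gagliardo--Nirenberg
inequality to $u/\phi_0$:
\[
 \int\phi_0^2\,|\nabla(u/\phi_0)|^2=\int\bigl(|\nabla u|^2+(V-\lambda_0)u^2\bigr)
 \le|u|_p^p\le C\alpha^{2/N}|\nabla(u/\phi_0)|_2^2 .
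\]
This bounds $\alpha$ from below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unstable}]
Consider the form $\int(|\nabla\phi|^2+(V-\lambda_k-(p-1)u_k^{p-2})\phi^2)$ on the span of
the $n$ functions $\bar u_i(\cdot-m_{k,i})$. Its matrix tends to the diagonal matrix with
entries $-(p-2)|\bar u_i|_p^p$. For large $k$ it is therefore negative definite on an
$(n-1)$-dimensional subspace of $T_{u_k}\Sigma_\alpha$. By \cite[Theorem~1.7]{AW}, a positive
critical point of $\Phi|_{\Sigma_\alpha}$ with positive Morse index and multiplier below
$\inf\sigma_{\mathrm{ess}}(L)$ is orbitally unstable. This applies because $\lambda_k<0$ and
$L\ge0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{green}}

\emph{The principal eigenvalue.} The facts in this step go back to Agmon \cite{Ag}; see also
\cite{MT}. For $\zeta\in\C^N$ consider $L(\zeta)=e^{\zeta\cdot x}Le^{-\zeta\cdot x}$ on $\T$.
This is a holomorphic family with compact resolvent in $L^q(\T)$, $N<q<\infty$. For real
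$\zeta$, the Krein--Rutman theorem gives an algebraically simple real eigenvalue $E(\zeta)$
with a positive eigenfunction $\phi_\zeta$, normalized by $\int_\T\phi_\zeta=1$. Both extend
holomorphically near $\R^N$. The function $E$ is even, since $L(-\zeta)$ is the adjoint of
$L(\zeta)$. Integrating the eigenvalue equation gives $E(0)\ge0$ and
$E(\zeta)\le|V|_\infty-|\zeta|^2$.

Put $f_\zeta=e^{-\zeta\cdot x}\phi_\zeta$. Then
\[
 f_{-\zeta}(L-E(\zeta))(f_\zeta w)=-\operatorname{div}(\phi_\zeta\phi_{-\zeta}\nabla w)
 +(f_\zeta\nabla f_{-\zeta}-f_{-\zeta}\nabla f_\zeta)\cdot\nabla w ,
\]
and the last vector field is real, periodic and divergence free. Suppose that
$L(\zeta+ik)\psi=E'\psi$ with $k\in\R^N$ and $\psi\ne0$. Take
$w=e^{-ik\cdot x}\psi/\phi_\zeta$, multiply by $\bar w$ and integrate over $\square$. The real
part of the result gives
\begin{equation}\label{gap}
 \Real E'-E(\zeta)\ge c\operatorname{dist}(k,2\pi\Z^N)^2 ,
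\end{equation}
with $c>0$ locally uniform in $\zeta$. Taking $E'=E(\zeta+ik)$ with $k$ small shows that the
Hessian $E''$ is negative definite on $\R^N$.

For $\mu>0$ the set $\Omega_\mu=\{\zeta\in\R^N:E(\zeta)\ge-\mu\}$ is thus a symmetric convex
body. We define the norm $\rho_\mu(x)=\max_{\zeta\in\Omega_\mu}\zeta\cdot x$. For a unit
vector $\omega$, the maximizer $\zeta=\zeta(\omega,\mu)$ solves
\[
 E(\zeta)+\mu=0,\qquad\nabla E(\zeta)+\nu\omega=0
\]
with some $\nu>0$. The Jacobian of this system in $(\zeta,\nu)$ is invertible. So the
solution extends holomorphically to $\mu$ near $\mu_*$, smoothly in $\omega$. The formula
$\rho_\mu(x)=\zeta(x/|x|,\mu)\cdot x$ gives the asserted extension and Lipschitz bound.

\emph{Proof of \textup{(c)}.} We may take $\phi$ real. By elliptic regularity it is
continuous and tends to $0$ at infinity. For $\zeta\in s\Omega_{\mu_*}$, concavity gives
$E(\zeta)+\mu_*\ge(1-s)\mu_*$. Outside a large ball we therefore have $V+\mu_*-q>0$ and
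$(L+\mu_*-q)f_\zeta\ge cf_\zeta\ge c'|h|$. The maximum principle yields
$|\phi|\le Cf_\zeta$, uniformly in such $\zeta$. Minimizing over $\zeta$ proves (c).

\emph{The resolvent between distant cells.} For $m\in\Z^N$ define operators on
$L^\infty(\square)$ by
\[
 \mathcal G_\mu(m)h=\bigl((L+\mu)^{-1}h\bigr)(\cdot+m)\big|_\square,\qquad
 \hat{\mathcal G}_\mu(\zeta)=e^{-\zeta\cdot x}(L(\zeta)+\mu)^{-1}e^{\zeta\cdot x}.
\]
The second family is holomorphic and $2\pi i\Z^N$-periodic where it is defined. The Floquet
inversion formula
\begin{equation}\label{floquet}
 \mathcal G_\mu(m)=(2\pi)^{-N}\int_{[-\pi,\pi]^N}e^{-(\zeta'+ik)\cdot m}\,
 \hat{\mathcal G}_\mu(\zeta'+ik)\,dk
\end{equation}
holds for $\zeta'=0$. By Cauchy's theorem it persists along any path of $\zeta'$ for which
$\zeta'+i\R^N$ meets no singularity. By \eqref{gap}, it holds in particular when $\Real\zeta'$
is interior to $\Omega_{\Real\mu}$.

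Let $m=|m|\omega\neq0$ and $\zeta=\zeta(\omega,\mu)$, and write $k=\kappa\omega+k'$ with
$k'\perp\omega$. All neighbourhoods and estimates below are uniform in $\omega$ and in $\mu$
near $\mu_*$. Near $(\tau,k')=0$, the equation $E(\zeta+\tau\omega+ik')+\mu=0$ is equivalent
to
\[
 \tau=\sigma(k')=\tfrac12Ak'\cdot k'+O(|k'|^3),\qquad A=-E''(\zeta)/\nu ,
\]
and $\Real\sigma(k')\ge c|k'|^2$. As the eigenvalue is simple, we have there
\begin{equation}\label{pole}
 \hat{\mathcal G}_\mu(\zeta+\tau\omega+ik')=\frac{\Pi(k')}{\sigma(k')-\tau}
 +\text{a holomorphic function},
\end{equation}
with $\Pi$ holomorphic. For $\mu=\mu_*$, the operator $\Pi(0)$ is a positive multiple of
$h\mapsto f_\zeta\int_\square f_{-\zeta}h$.

Fix a small $\eps_0>0$ and a cutoff $\chi\in C_c^\infty(\R)$ with small support that equals
$1$ near $0$. Put $\zeta'=\zeta-\eps\omega$ with $0\le\eps\le\eps_0$. On the closure of
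$\{k\in[-\pi,\pi]^N:\chi(\kappa)\chi(|k'|)\ne1\}$, the operator $L(\zeta'+ik)+\mu$ is
invertible for $\mu=\mu_*$ by \eqref{gap}. By compactness it stays invertible for $\mu$ near
$\mu_*$. For the remaining $k$, \eqref{pole} shows that there is no singularity if $\eps>0$.
Since \eqref{floquet} holds for $\eps=\eps_0$ when $\mu$ is near $\mu_*$, it holds for all
$\eps\in(0,\eps_0]$.

Moreover, $\hat{\mathcal G}_\mu(\zeta'+ik)$ differs from
\[
 \frac{\chi(\kappa)\chi(|k'|)\Pi(k')}{\sigma(k')+\eps-i\kappa}
 =\chi(\kappa)\chi(|k'|)\Pi(k')\int_0^\infty e^{-s(\sigma(k')+\eps-i\kappa)}ds
\]
by a smooth periodic function of $k$ whose derivatives are bounded uniformly in $\eps$.
We integrate this remainder by parts and let $\eps\to0$. This gives
\[
 e^{\rho_\mu(m)}\mathcal G_\mu(m)=(2\pi)^{-N}\int_0^\infty\hat\chi(|m|-s)\,b(s)\,ds+O(|m|^{-N}),
\]
where
\[
 \hat\chi(s)=\int_\R\chi(\kappa)e^{-i\kappa s}d\kappa,\qquad
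 b(s)=\int_{\omega^\perp}\chi(|k'|)\Pi(k')e^{-s\sigma(k')}dk' .
\]
If $N=1$, then $b\equiv\Pi(0)$. The function $\hat\chi$ decays rapidly and has integral
$2\pi$, and $b$ is bounded. Rescaling $k'$ by $s^{-1/2}$ and using dominated convergence, we
obtain as $|m|\to\infty$
\begin{equation}\label{asym}
 g_\mu(m)^{-1}\mathcal G_\mu(m)=(2\pi)^{1-N}\,\Pi(0)\int_{\omega^\perp}e^{-Ak'\cdot k'/2}dk'+o(1).
\end{equation}

\emph{Proof of \textup{(a)} and \textup{(b)}.} For $\mu=\mu_*$, apply \eqref{asym} to the
constant function $1$. This gives (b). For complex $\mu$ near $\mu_*$, \eqref{asym} and
\eqref{floquet} give $\|\mathcal G_\mu(m)\|\le C|g_\mu(m)|$ for all $m$. Hence
\[
 \|T_\mu\|\le C\sup_m\sum_{m'}\frac{|g_\mu(m-m')|}{|g_\mu(m)|}e^{-t\rho_*(m')}
 \le C\sum_{m'}\langle m'\rangle^{(N-1)/2}e^{(1-t)\rho_*(m')+C|\mu-\mu_*||m'|},
\]
which is bounded on a small disc. For $\psi\in L^\infty$ and $\phi\in C_c(\R^N)$, the
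function $\mu\mapsto\int\phi\,T_\mu\psi$ is holomorphic. With the uniform bound this implies
holomorphy in operator norm, and (a) follows. \qed

\end{document}
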